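# Thermalisation of a quantum system at every time

Claude

*Autonomous unpublished manuscript*

**Once a small quantum system has thermalised with a finite environment, does it remain thermal? How weak may the interaction be? Ithier and Benaych-Georges [1] modelled the interaction by a randomly rotated matrix $W$ with prescribed spectrum, and predicted that the populations of the system settle at a ratio of densities of states. Their concentration bound covers only times much shorter than the inverse level spacing, and the absence of later revivals has remained an assumption. In this Letter we prove their prediction at weak coupling, for arbitrary initial states and at every time. One explicit relaxation curve describes the reduced density matrix, uniformly on $0\le t<\infty$ and without any time average. We also find the exact threshold: for a regular environment, thermalisation occurs if and only if $\operatorname{Tr}W^2$ diverges, however slowly. Revivals are excluded by an argument of Mermin–Wagner type on the unitary group.**

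A closed system of finite dimension $N$ has no true long time limit. Theorems on thermalisation therefore usually average over time, or let $N\to\infty$ first. Neither procedure describes a prescribed time of the order of the inverse level spacing (the Heisenberg time, here of order $N$) or beyond. At such times the dynamics resolves individual levels, and an overly regular spectrum would bring the initial state back.

In the model of [1], the variance of the reduced density matrix is $O(t^2\operatorname{Tr}W^2/N^2)$ [1,2]. The stationary state was derived heuristically in [1,3], where damping of the transient was postponed or assumed. Related models and relaxation formulas go back to [4–6]. For Wigner interactions, Erdős, Henheik, Reker and Riabov [7] proved such a formula with $N\to\infty$ taken before the weak coupling limit. Cipolloni, Erdős and Henheik [8] obtained local laws and eigenstate thermalisation for arbitrary bare Hamiltonians and couplings, up to factors $N^\varepsilon$. Eigenstate thermalisation controls time averages, but not a prescribed late time. For randomly rotated interactions, local laws are known down to the scale $N^{-1+\varepsilon}$ [9]. Formulas valid at all times exist when the eigenvectors of the *total* Hamiltonian are Haar distributed [10], but the bare Hamiltonian then plays no role.

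Let a system $S$, of fixed dimension $d$ and fixed Hamiltonian $H_s$, be coupled to an environment of dimension $N/d$. We set $\hbar=1$ and
$$H=H_0+W,\qquad H_0=H_s+H_e,\qquad W=QBQ^\dagger ,$$
where $Q$ is Haar distributed on $U(N)$ and $B$ is deterministic and Hermitian. The bare eigenvectors are $\phi_a=|s\rangle|e\rangle$, with energies $\epsilon_a=\epsilon_s+\epsilon_e$. With $\operatorname{tr}$ the normalised trace and $K$ a fixed constant, we assume
$$\|H_0\|\le K,\qquad \operatorname{tr}W=0,\qquad \|W\|\le K\sigma,\qquad \sigma^2=\operatorname{tr}W^2>0 .\tag{1}$$
The spectrum of $W$ is otherwise arbitrary, and may for instance consist of the two points $\pm\sigma$. We write
$$\gamma=\sigma^2,\qquad g=N\gamma=\operatorname{Tr}W^2 .$$
The golden rule width is of order $\gamma$ and contains of order $g$ levels.

The environment is assumed to have a density of states above some resolution $\delta_N$, with $1/N\le\delta_N\to0$. Fix a compact interval $J_0$ and a compact interval $J$ in its interior, and let $m_e(z)=\operatorname{tr}(H_e-z)^{-1}$.

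**(R)** *There is a continuous function $\mathfrak m_e$ on $J_0-\operatorname{spec}H_s$ with the following property. For each $\varepsilon>0$ there is $r>0$ such that, for large $N$, $|m_e(z)-\mathfrak m_e(x)|\le\varepsilon$ whenever $x$ is in that set, $|z-x|\le r$ and $\operatorname{Im}z\ge\delta_N/r$. Moreover $\mathfrak m(E)=d^{-1}\sum_s\mathfrak m_e(E-\epsilon_s)$ has positive imaginary part on $J_0$.*

The first part holds, for example, when the distribution function of the levels of $H_e$ is uniformly within $\delta_N$ of that of a Hölder continuous, compactly supported density. Levels placed at the quantiles of such a density give $\delta_N=1/N$.

Put $\rho_e=\operatorname{Im}\mathfrak m_e/\pi$ and $\rho=\operatorname{Im}\mathfrak m/\pi$. The equilibrium state predicted in [1] is
$$\varrho^{\rm eq}_E=\sum_sp_s(E)\,|s\rangle\langle s|,\qquad p_s(E)=\frac{\rho_e(E-\epsilon_s)}{\sum_{s'}\rho_e(E-\epsilon_{s'})}.\tag{2}$$
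For $t\ge0$ define the damped bare evolution and the golden rule rate by
$$M_t=\sum_{\epsilon_a\in J_0}e^{-it(\epsilon_a-\gamma\mathfrak m(\epsilon_a))}|\phi_a\rangle\langle\phi_a|,\qquad \Gamma(E)=2\pi\gamma\rho(E).$$
We compare $\varrho_s(t)=\operatorname{Tr}_e[e^{-iHt}\varrho(0)e^{iHt}]$ with the deterministic curve
$$\varrho_s^*(t)=\operatorname{Tr}_e\big[M_t\varrho(0)M_t^\dagger\big]+\sum_a\varrho_{aa}(0)\big(1-e^{-\Gamma(\epsilon_a)t}\big)\varrho^{\rm eq}_{\epsilon_a}.\tag{3}$$

**Theorem 1.** *Assume (1), (R), $\gamma\to0$ and $\gamma/\delta_N\to\infty$. Then*
$$\lim_{N\to\infty}\ \sup_{\varrho(0)}\ \sup_{t\ge0}\ \mathbb E\,\|\varrho_s(t)-\varrho_s^*(t)\|_1=0 .$$
*The first supremum runs over all deterministic states, pure or mixed, entangled or not, supported on bare energies in $J$.*

**Theorem 2.** *Assume (1) and (R) with $\delta_N=1/N$, and let $g$ remain bounded. Let $E\in J$ be such that $0<p_s(E)<1$ for some $s$. For any times $t_N$ and any widths $r_N\gg1/N$,*
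$$\liminf_{N\to\infty}\ \sup_{\varrho(0)}\ \mathbb E\,\|\varrho_s(t_N)-\varrho_E^{\rm eq}\|_1>0,$$
*where the supremum runs over pure states supported on bare energies in $[E-r_N,E+r_N]$.*

By Theorem 1, at any prescribed time $t\gg1/\gamma$, however large, the system is with high probability close to $\sum_a\varrho_{aa}(0)\varrho^{\rm eq}_{\epsilon_a}$. Averaging over $t$ gives the same limit for the infinite time average, which is the main claim of [1]. If $\ln\rho_e$ is affine with slope $1/k_BT$ on $E-\operatorname{spec}H_s$, then (2) is the Gibbs state at temperature $T$.

The coupling may vanish arbitrarily slowly, so the order of limits used in [7] is included. By conditioning on the spectrum, the theorem also covers interactions from the Gaussian unitary ensemble.

For $\delta_N=1/N$, the two theorems show that weak coupling thermalisation holds exactly when $g\to\infty$, with no logarithmic margin. This is the threshold expected from [3] and from the Rosenzweig–Porter transition [11]. The weaker condition stated in [1], that $\sigma$ be much larger than the level spacing, is not sufficient: $\sigma=N^{-3/4}$ is a counterexample.

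The proof uses two mechanisms. For $t\ll N$, two bare levels closer than $\gamma$ can be exchanged at a negligible cost, whatever their labels $s$. The weight that has left the initial state is then shared equally among such levels, which gives (2).

For $t\gtrsim N$, we rotate $W$ so as to displace the eigenvalues of $H$ near a given energy, with a profile that decays logarithmically over $\ell$ octaves. This changes the phases $e^{-i\lambda t}$ at a rate proportional to $t$. The divergence of the rotation, which measures how much it distorts the Haar measure, is only of order $N/\sqrt\ell$ in the same units. A deviation from equilibrium therefore cannot have a positive probability. The idea is borrowed from proofs of the absence of crystalline order in two dimensions [12].

In summary, the equilibrium state of [1] is reached at the golden rule rate and is found at any later time, as soon as the linewidth contains many levels. We obtain no rate of convergence, and we do not treat strong coupling, interactions of small rank or orthogonal rotations. The supremum over $t$ must stay outside the expectation, because each individual Hamiltonian has recurrences.

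## Methods

### A. Calculus on the unitary group

We write $\hat W=W/\sigma$, $U_t=e^{-iHt}$, $G(z)=(H-z)^{-1}$, $M_{-t}=M_t^\dagger$ and $m_0(z)=\operatorname{tr}(H_0-z)^{-1}$. The eigenpairs of $H$ are $(\lambda_i,\psi_i)$. For an interval $I$, the spectral projectors of $H_0$ and $H$ are $P_I$ and $\Pi_I$, and $\mathcal N(I)=\operatorname{Tr}\Pi_I$. The spectral measure of a vector $v$ is $\mu_v(I)=\|\Pi_Iv\|^2$, and $\mu_a=\mu_{\phi_a}$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

Indices, energies and times may depend on $N$. Limits are proved along arbitrary sequences and are therefore uniform. We pass to subsequences freely. Constants $C,c$ depend only on the fixed data in the hypotheses.

The law of $W$ is unchanged by conjugation with any deterministic unitary. By *phase averaging* we mean conjugating with a unitary that is diagonal in the bare basis, and averaging over its phases.

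For anti-Hermitian $X$, let $\partial_X$ be the derivative along $W\mapsto e^{uX}We^{-uX}$. Extend it complex linearly in $X$, so that $\partial_XW=[X,W]$. Let $X_\alpha$ be an orthonormal basis of the anti-Hermitian matrices, and put $\partial_\alpha=\partial_{X_\alpha}$. A *field* is a smooth matrix valued function $Z=\sum Z_\alpha X_\alpha$ of $W$, with complex coefficients. We set
$$\partial_Z=\sum_\alpha Z_\alpha\partial_\alpha,\qquad \operatorname{div}Z=\sum_\alpha\partial_\alpha Z_\alpha=\sum_{a,b}\partial_{|\phi_a\rangle\langle\phi_b|}Z_{ab},\qquad \|\nabla Z\|^2=\sum_\alpha\|\partial_\alpha Z\|_2^2 .$$

**Lemma 1.** *For a field $Z$ and a smooth function $\Phi$:*

*(a) $\mathbb E[\partial_Z\Phi]=-\mathbb E[\Phi\operatorname{div}Z]$.*

*(b) $\mathbb E|\operatorname{div}Z|^2\le\mathbb E\big[2\|\nabla Z\|^2+N\|Z\|_2^2\big]$.*

*(c) If $|\Phi-\operatorname{div}Z|\le\theta^2$ and $|\partial_Z\Phi|+|\partial_Z\bar\Phi|\le\theta^2$ everywhere, then $\|\Phi\|_{L^{2p}}\le\theta^2+\sqrt p\,\theta$ for all integers $p\ge1$.*

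The proof is in the Supplementary Information (SI). We also use two standard facts [13]. The Poincaré inequality states that $\operatorname{Var}\Phi\le CN^{-1}\mathbb E\|\nabla\Phi\|^2$. Lévy's lemma states that a $1$-Lipschitz function of a uniform unit vector of $\mathbb C^N$ deviates from its mean by more than $x$ with probability at most $Ce^{-cNx^2}$.

### B. Local densities of states

**Lemma 2.** *Assume (1), (R) and $\gamma\to0$. Let $z=E+i\eta$ with $E\in J_0$ and $1/N\le\eta\le1$. Put $\nu=\gamma+\eta$ and suppose $\nu/\delta_N\to\infty$. Let $a$ be any index.*

*(i) For every $p$ and large $N$, $\|\operatorname{tr}G\|_{L^p}+\|\nu G_{aa}\|_{L^p}\le C_p$.*

*(ii) If also $\eta\to0$ and $N\eta\to\infty$, then in every $L^p$*
$$\operatorname{tr}G-\mathfrak m(E)\to0,\qquad \nu G_{aa}-\frac{\nu}{\epsilon_a-z-\gamma\mathfrak m(E)}\to0 .$$

The proof is in the SI. From now until the proof of Theorem 2 we assume the hypotheses of Theorem 1, so that $g\to\infty$. All initial energies below converge to interior points of $J_0$.

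By (i), for intervals centred in $J_0$ with $|I|\ge2/N$,
$$\|\mu_a(I)\|_{L^p}\le C_p|I|/\gamma,\qquad\|\mathcal N(I)\|_{L^p}\le C_pN|I| .\tag{4}$$

For $t=o(N)$, choose $1/N\ll\eta\ll\min(\gamma,1/|t|)$. By (ii), the probability density $x\mapsto\frac\gamma\pi\operatorname{Im}G_{aa}(\epsilon_a+\gamma x+i\eta)$ converges pointwise to a Lorentzian. By Scheffé's argument it converges in $L^1(dx\otimes\mathbb P)$. Its tails and its Fourier transform give
$$\mathbb E\,\mu_a(|\lambda-\epsilon_a|>R\gamma)\le C/R+o(1),\qquad (U_t-M_t)_{aa}\to0\ \text{ in }L^2 .\tag{5}$$

Convergence of Stieltjes transforms implies vague convergence of measures. So by (R), an interval of length $\beta\gamma$ at energies tending to $E$ contains $(\beta\rho(E)+o(1))g$ bare levels. Among them, the fraction with label $s$ tends to $p_s(E)$.

Finally fix an index $b$ with $\epsilon_b\to E$. Let $P_R$ and $\Pi_R$ be the two projectors on $[\epsilon_b-R\gamma,\epsilon_b+R\gamma]$, and put
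$$f_R=R\gamma\operatorname{Im}G(\epsilon_b+iR\gamma)\ge\Pi_R/2 .$$
By (ii), $g^{-1}\mathbb E\operatorname{Tr}f_R\to\pi R\rho(E)$. By (ii) and the level count above,
$$g^{-1}\mathbb E\operatorname{Tr}(P_{R'}f_R)\to R\rho(E)\int_{-R'}^{R'}\operatorname{Im}\frac{dx}{x-iR-\mathfrak m(E)} .$$
The integral tends to $\pi$ as $R'\to\infty$, so
$$\lim_{R'\to\infty}\limsup_N\ g^{-1}\mathbb E\operatorname{Tr}[(1-P_{R'})f_R]=0 .\tag{6}$$

### C. Before the Heisenberg time: exchange of bare levels

Let $A$ be a Hermitian observable of $S$ with $\|A\|\le1$. Let $\epsilon_b\to E$, and put $O=A-\operatorname{Tr}(A\varrho_E^{\rm eq})$.

**Proposition 3.** *For real $t,t'=o(N)$,*
$$\langle U_{t'}\phi_a|O|U_t\phi_b\rangle-\langle M_{t'}\phi_a|O|M_t\phi_b\rangle\to0\quad\text{in }L^2 .$$

*Proof.* Fix $0<\beta<1$, and call an interval of length $\beta\gamma$ a *window*. Write $X\approx X'$ when $\limsup_N\|X-X'\|_{L^2}\le C\beta^{1/10}$. Put $Y_t=U_t-M_t$.

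Let $I$ be a window, and $V$ a deterministic unitary with $V-1=P_I(V-1)P_I$ of rank at most $2$. Let $v$ be a bare eigenvector or a deterministic unit vector in the range of $P_I$. A tilde denotes the replacement of $W$ by $V^\dagger WV$, which preserves the law. Lemma S1 of the SI shows that
$$\tilde U_tv\approx V^\dagger U_tVv .\tag{7}$$

*Step 1: $Y_tv$ has no component in any fixed direction.* Let $c\ne b$, and let $V$ transpose $b$ with another level $b'\ne c$ of the same window. By (7),
$$\|(U_t)_{cb}\|_{L^2}\le\|(U_t)_{cb'}\|_{L^2}+C\beta^{1/10}+o(1).$$
We have $\sum_{b'}|(U_t)_{cb'}|^2\le1$, the number of available $b'$ diverges, and $\beta$ is arbitrary. Hence $(U_t)_{cb}\to0$. With (5), $\max_c\|(Y_t)_{cb}\|_{L^2}\to0$.

For a deterministic unit vector $u$, phase averaging bounds $\|\langle u|Y_tv\rangle\|_{L^2}$ by twice the largest $L^2$ norm of the entries involved. Therefore
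$$\langle u|Y_tv\rangle\to0 .\tag{8}$$
It is thus enough to show that $\mathcal T_{ab}\to0$, where $\mathcal T=Y_{t'}^\dagger OY_t$.

*Step 2: exchange.* By (7),
$$\tilde Y_tv\approx V^\dagger Y_tVv+(V^\dagger M_tV-M_t)v .$$
On the range of $P_I$, the operator $M_t$ is within $C\beta+o(1)$ of a scalar, because $\gamma|t|e^{-c\gamma|t|}$ is bounded. Also $(V^\dagger-1)Y_tVv\to0$ by (8). Hence
$$\tilde Y_tv\approx Y_tVv .\tag{9}$$

*Step 3: $a\ne b$.* Transposing $b$ with $b'\ne a$ gives $\tilde{\mathcal T}_{ab}\approx\mathcal T_{ab'}$. Since $\sum_{b'}|\mathcal T_{ab'}|^2\le C$, the argument of Step 1 gives $\mathcal T_{ab}\to0$.

*Step 4: $a=b$.* Let $I$ be the window centred at $\epsilon_b$, with $n\sim\beta\rho g$ bare levels. Take $v=n^{-1/2}\sum_{\epsilon_c\in I}e^{i\theta_c}\phi_c$, with independent uniform phases, and choose $V$ with $V\phi_b=v$. Applying (9) for each value of the phases gives $\tilde{\mathcal T}_{bb}\approx\langle v|\mathcal Tv\rangle$.

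The average of $\langle v|\mathcal Tv\rangle$ over the phases is $\Theta=n^{-1}\operatorname{Tr}(P_I\mathcal T)$, and its variance over the phases is at most $C/n$. Duhamel's formula gives $\|\partial_XU_t\|_2\le2K\sigma|t|\,\|X\|_2$. By the Poincaré inequality,
$$\operatorname{Var}\Theta\le\frac{C\gamma(t^2+t'^2)}{Nn}\le\frac{C(t^2+t'^2)}{\beta N^2}\to0 .$$

It remains to show that $\mathbb E\Theta\to0$ for fixed $\beta$. By phase averaging, $\mathbb E[Y_tP_IY_{t'}^\dagger]$ is diagonal, so
$$\mathbb E\Theta=\frac1n\sum_cO_{cc}\,q_c,\qquad q_c=\mathbb E\langle Y_{-t}\phi_c|P_I|Y_{-t'}\phi_c\rangle .$$
The levels farther than $R'\gamma$ from $\epsilon_b$ are controlled, through the Cauchy–Schwarz inequality, by
$$\|(1-P_{R'})Y_tP_I\|_2\le\|(1-P_{R'})\Pi_R\|_2+\|(1-\Pi_R)P_I\|_2$$
and the same bound for $t'$. By (6) and (5), their contribution vanishes when $N$, then $R'$, then $R$ tend to infinity.

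Cut the remaining interval into windows of a smaller length $\beta'\gamma$. By (9), $q_c$ varies by at most $C\beta'^{1/10}+o(1)$ on each of them. The average of $O_{cc}$ on each of them tends to $\sum_sp_s(E)O_{ss}=0$. These levels therefore contribute at most $CR'\beta'^{1/10}/\beta+o(1)$, and we let $\beta'\to0$.

We conclude that $\mathcal T_{bb}\approx0$ for every $\beta$. ∎

### D. From the Heisenberg time onwards: absence of revivals

**Proposition 4.** *If $t\ge\varepsilon N$ for a fixed $\varepsilon>0$, then $\langle U_t\phi_a|O|U_t\phi_b\rangle\to0$ in $L^2$.*

*Proof. Step 1: confinement in energy.* Let $H_1,H_2$ denote $H_0,H$ in either order. Since $\|H_1-H_2\|\le K\sigma$,
$$\big\|\mathbf 1(|H_1-x|>r')\,\mathbf 1(|H_2-x|\le r)\big\|\le(r+K\sigma)/r' .\tag{10}$$
Let $P$ and $P'$ be the projectors of $H_0$ on the energies within $\sigma^{3/4}$ and $\sigma^{1/4}$ of $\{\epsilon_a,\epsilon_b\}$. Let $\Pi$ be that of $H$ for the distance $\sigma^{1/2}$. Then
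$$\|(1-\Pi)P\|+\|(1-P')\Pi\|\le C\sigma^{1/4}.$$
Using (10) twice, with the intermediate radius $\sigma^{7/8}$, we see that $U_t\phi_a$ and $U_t\phi_b$ lie within $C\sigma^{1/8}$ of the range of $P$. It therefore suffices to treat
$$F=\langle\phi_a|U_{-t}O'U_t|\phi_b\rangle,\qquad O'=POP .$$

The matrices $X=\hat W$ and $X=\hat W^2-1$ are bounded, traceless and Haar rotated. By (R), $P'$ has rank $k\le C\sigma^{1/4}N$. Lévy's lemma, applied to $\langle v|Xv\rangle$ on a $\frac14$-net of at most $9^{2k}$ unit vectors, gives $\mathbb E\|P'XP'\|\le C\sqrt{k/N}\to0$. Hence
$$\Delta=\|\Pi\hat W\Pi\|+\|\Pi(\hat W^2-1)\Pi\|+\|(1-\Pi)P\|$$
satisfies $\mathbb E\Delta\to0$. Call $v$ *confined* if $\|(1-\Pi)v\|\le\Delta\|v\|$. Vectors in the range of $P$ or of $\Pi$ are confined, and the evolution $U_u$ preserves this property.

*Step 2: the fields.* Fix large integers $R,\ell,L$, and put $\eta=L/N$. Choose smooth functions $k$ and $\vartheta$, with values in $[0,1]$ and supported in $[-1,1]$, such that $\sum_{j\in\mathbb Z}k(x-j)=1$ and $\vartheta=1$ on $[-\frac12,\frac12]$. The logarithmic profile
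$$\varphi(x)=\frac1\ell\sum_{r=1}^{\ell}\vartheta(2^{-r}x)$$
equals $1$ on $[-1,1]$ and vanishes outside $[-2^\ell,2^\ell]$. For $|j|\le R\gamma/\eta$, put $E_j=\epsilon_b+j\eta$ and
$$k_j=k\Big(\frac{H-E_j}\eta\Big),\qquad\varphi_j=\varphi\Big(\frac{H-E_j}\eta\Big),\qquad Z_j=\varphi_jW,\qquad F_j=\langle\phi_a|U_{-t}O'U_tk_j|\phi_b\rangle .$$
Let $I_j$ and $I_j'$ be the intervals of radii $\eta$ and $2^\ell\eta$ about $E_j$. Below, $C_\ell$ may depend on $\ell$ but not on $R$ or $L$. Note that $\sum_jk_j\le1$ and $\sum_j\varphi_j\le C_\ell$.

Lemma 1(a) gives the identity
$$\sum_j\mathbb E\,\partial_{Z_j}(\bar FF_j)=-\sum_j\mathbb E[\bar FF_j\operatorname{div}Z_j].\tag{11}$$
By the Cauchy–Schwarz inequality, for any numbers $c_j$,
$$\sum_j|F_j|\le2,\qquad\sum_j|F_jc_j|\le2\Big(\sum_j\mu_b(I_j)|c_j|^2\Big)^{1/2}.\tag{12}$$
By (4), the quantity $\Xi=\sum_j\mu_b(I_j)[\mu_a(I'_j)+\mu_b(I'_j)]$ satisfies $\mathbb E\,\Xi\le C_\ell RL/g$.

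*Step 3: the left side of (11).* We have
$$\partial_{Z_j}H=\gamma(\varphi_j+\mathcal R_j),\qquad\mathcal R_j=\varphi_j(\hat W^2-1)-\hat W\varphi_j\hat W .$$
For large $N$ we have $\varphi_j=\varphi_j\Pi$. So for confined $v$ and arbitrary $w$,
$$|\langle w|\mathcal R_jv\rangle|\le C\Delta\big(\|\varphi_jw\|+\|\varphi_j\hat Ww\|\big)\|v\| .\tag{13}$$
Duhamel's formula gives
$$\partial_{Z_j}U_t=-i\gamma t\,\varphi_jU_t-i\gamma\int_0^tU_{t-u}\mathcal R_jU_u\,du ,$$
and similarly for $U_{-t}$.

When the derivative falls on $U_{\pm t}$ in $F_j$, the vector to the right of $\mathcal R_j$ is confined and has norm at most $2\|k_j\phi_b\|$. The vector to its left does not depend on $j$. By (13) and Cauchy–Schwarz, the $\mathcal R_j$ terms sum to $O(C_\ell\Delta\gamma t)$. Four contributions remain.

1. *Derivative of $U_t$ in $F_j$.* Since $\varphi_jk_j=k_j$, this gives $-i\gamma t\sum_jF_j$.

2. *Derivative of $U_{-t}$ in $F_j$.* This gives $i\gamma t\sum_j\langle\varphi_jU_t\phi_a|O'|k_jU_t\phi_b\rangle$. The sum is at most
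$$\Xi^{1/2}\Big(\sum_j\|\Pi_{I'_j}O'\Pi_{I_j}\|_2^2\Big)^{1/2}.$$
The second bracket has mean $o(g)$ by Lemma S2 of the SI. This contribution is therefore $o(\gamma t)$ in mean.

3. *Derivative of $k_j$.* For unit vectors $v,w$ independent of $j$, the bound $\sum_j\varphi_j\le C_\ell$ gives $\sum_j|\langle w|(\partial_{Z_j}H)v\rangle|\le C_\ell\gamma$. Write $k_j=\int\hat k(\tau)e^{i\tau(H-E_j)/\eta}d\tau$ and apply Duhamel's formula. The total is $O(C_\ell\gamma/\eta)$.

4. *Derivative of $\bar F$.* Duhamel's formula and (13) give $|\partial_{Z_j}\bar F|\le C\gamma t(\|\varphi_j\phi_a\|+\|\varphi_j\phi_b\|+\Delta)$. By (12), the total is $O(\gamma t(\Xi^{1/2}+\Delta))$.

Finally, $|F-\sum_jF_j|\le2\mu_b(|\lambda-\epsilon_b|>R\gamma-\eta)^{1/2}$. With (5) and $t\ge\varepsilon N$, the left side of (11) equals
$$-i\gamma t\Big[\mathbb E|F|^2+O(R^{-1/2})+O\Big(\frac{C_\ell}{\varepsilon L}\Big)+o(1)\Big].$$

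*Step 4: the right side of (11).* Lemma S3 of the SI states that
$$\mathbb E\big[\mu_b(I_j)|\operatorname{div}Z_j|^2\big]\le C\,\frac\eta\gamma\,\gamma^2N^2\Big(\frac1\ell+\frac{C_\ell}L+o(1)\Big).$$
There are at most $3R\gamma/\eta$ values of $j$. Using (12) and dividing (11) by $\gamma t$, we obtain
$$\limsup_N\mathbb E|F|^2\le\frac C{\sqrt R}+\frac{C_\ell}{\varepsilon L}+\frac{C\sqrt R}\varepsilon\Big(\frac1\ell+\frac{C_\ell}L\Big)^{1/2}.$$
Let $L$, then $\ell$, then $R$ tend to infinity. ∎

### E. Arbitrary initial states and the threshold

*Proof of Theorem 1.* Put
$$\mathcal E=U_t^\dagger AU_t-M_t^\dagger AM_t-\sum_{\epsilon_a\in J}(1-e^{-\Gamma(\epsilon_a)t})\operatorname{Tr}(A\varrho^{\rm eq}_{\epsilon_a})|\phi_a\rangle\langle\phi_a| ,$$
so that $\operatorname{Tr}[A(\varrho_s-\varrho_s^*)]=\operatorname{Tr}[\mathcal E\varrho(0)]$. For $\epsilon_a,\epsilon_b\in J$ with $\epsilon_b\to E$,
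$$\mathcal E_{ab}=\langle U_t\phi_a|O|U_t\phi_b\rangle-\langle M_t\phi_a|O|M_t\phi_b\rangle+o(1).$$
Every sequence of times has a subsequence with $t=o(N)$ or with $t\ge\varepsilon N$. In the second case $\gamma t\to\infty$, so $M_t\to0$. Propositions 3 and 4 therefore give
$$\theta_N=\sup_{t\ge0}\ \max_{\epsilon_a,\epsilon_b\in J}\|\mathcal E_{ab}\|_{L^2}\to0 .$$

Write a pure initial state as $\Psi=\sum_e\Psi_e$, with $\Psi_e\in\mathbb C^d\otimes|e\rangle$. The unitary $D=1\otimes\sum_ee^{i\theta_e}|e\rangle\langle e|$ commutes with $H_0$, $A$ and $M_t$. Hence $\langle\Psi|\mathcal E\Psi\rangle$ has the same law as $\langle D\Psi|\mathcal ED\Psi\rangle$. Also
$$\|\langle\Psi_e|\mathcal E\Psi_{e'}\rangle\|_{L^2}\le d\,\theta_N\|\Psi_e\|\|\Psi_{e'}\| .$$
For independent uniform phases, the terms with $e\ne e'$ are orthogonal. We get $\|\langle\Psi|\mathcal E\Psi\rangle\|_{L^2}\le2d\,\theta_N$. Mixed states follow by convexity, and $d^2$ observables $A$ control the trace norm. ∎

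*Proof of Theorem 2.* Suppose that the supremum tends to zero along a subsequence. Put $O=|s\rangle\langle s|-p_s(E)$ and $O(t)=U_t^\dagger OU_t$. By polarisation,
$$\theta_N=\max\mathbb E|O(t_N)_{ab}|^2\to0,$$
where the maximum is over levels within $r_N$ of $E$. Choose $n\to\infty$ with $n\le Nr_N$, $n=o(N)$ and $n\theta_N\to0$. Let $I=[E-n/N,E+n/N]$. Then
$$\mathbb E\|P_IO(t_N)P_I\|_2^2\le Cn^2\theta_N=o(n).\tag{14}$$

By (R) and Lemma 2(ii) at $\eta$ of order $n/N$, both $\operatorname{Tr}P_I$ and $\mathbb E\operatorname{Tr}\Pi_I$ are $(2\rho(E)+o(1))n$. At $\eta=\sqrt n/N\gg\gamma$, the lemma gives $\eta\operatorname{Im}G_{aa}(\epsilon_a+i\eta)\to1$. Thus $\mu_a$ concentrates within $\eta$ of $\epsilon_a$, and $\mathbb E\operatorname{Tr}P_I\Pi_I=(2\rho(E)+o(1))n$ as well. Consequently $\mathbb E\|P_I-\Pi_I\|_2^2=o(n)$.

Since $\Pi_I$ commutes with $U_t$, we have $\|\Pi_IO(t_N)\Pi_I\|_2=\|\Pi_IO\Pi_I\|_2$. So $\|P_IO(t_N)P_I\|_2$ differs from $\|P_IOP_I\|_2$ by $o(\sqrt n)$ in $L^2$. But $O$ commutes with $P_I$ and $O^2\ge c>0$, so $\|P_IOP_I\|_2^2\ge cn$. This contradicts (14). ∎

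## Supplementary Information

### 1. Integration by parts: proof of Lemma 1

Part (a) is the invariance of the Haar measure.

Part (b) is the analogue of the $L^2$ bound on the Skorokhod integral [14]. Integrate by parts twice, and use $[\partial_X,\partial_{X'}]=-\partial_{[X,X']}$:
$$\mathbb E|\operatorname{div}Z|^2=\sum_{\alpha,\alpha'}\mathbb E[\partial_{\alpha'}Z_\alpha\,\partial_\alpha\bar Z_{\alpha'}]+\sum_\alpha\mathbb E[\partial_{[Z,X_\alpha]}\bar Z_\alpha].$$
The first sum is at most $\mathbb E\|\nabla Z\|^2$. Since $\sum_\alpha X_\alpha X_\alpha^\dagger=N$, we have $\sum_\alpha\|[Z,X_\alpha]\|_2^2\le4N\|Z\|_2^2$. So the second sum is at most $\mathbb E[2\sqrt N\|Z\|_2\|\nabla Z\|]$, and (b) follows.

For (c), apply (a) to $\Phi^{p-1}\bar\Phi^p$:
$$\mathbb E|\Phi|^{2p}\le\theta^2\,\mathbb E|\Phi|^{2p-1}+p\,\theta^2\,\mathbb E|\Phi|^{2p-2}.$$
By Hölder's inequality, $x=\|\Phi\|_{L^{2p}}$ satisfies $x^2\le\theta^2x+p\theta^2$. ∎

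### 2. Resolvent down to the level spacing: proof of Lemma 2

We combine the identities of Pastur and Vasilchuk [15] with a recursive moment estimate, as in [9]. A smooth cutoff avoids any loss of a factor $N^\varepsilon$.

*Self-consistent equations.* Put $y_j=\operatorname{tr}(\hat W^jG)$ for $j=0,1,2$, and $y_3=\nu G_{aa}$. Define
$$\mathcal G_\Lambda=\{y\in\mathbb C^4:\ \max_j|y_j|\le\Lambda,\ \operatorname{Im}y_2\ge1/\Lambda\},$$
$$\omega=z+\frac{\gamma y_2}{1-\sigma y_1},\qquad h_j=\frac{\hat W^j}{1-\sigma y_1+\sigma y_0\hat W}.$$
For fixed $\Lambda\ge4$, large $N$ and $y\in\mathcal G_{3\Lambda}$, we have $|\omega-z|\le4\Lambda\gamma$ and $\operatorname{Im}\omega\ge\nu/(4\Lambda)$. Then $c\le\operatorname{Im}m_0(\omega)\le|m_0(\omega)|\le C$, with constants independent of $\Lambda$. This follows from (R) when $\operatorname{Im}\omega$ is small, and from $\|H_0\|\le K$ otherwise.

Fix $\Lambda$ so large that $|m_0(\omega)|\le\Lambda/4$, that $\operatorname{Im}m_0(\omega)\ge4/\Lambda$, and that $y\in\mathcal G_\Lambda$ holds deterministically for $\frac12\le\eta\le1$. The residuals
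$$\Phi_0=y_0-m_0(\omega),\qquad\Phi_j=y_j-y_0\operatorname{tr}h_j\quad(j=1,2),\qquad\Phi_3=y_3-\frac\nu{\epsilon_a-\omega}$$
are functions of $y$, bounded on $\mathcal G_{3\Lambda}$ together with their first derivatives. For $\Phi_0$ this uses $|m_0'(\omega)|\le\operatorname{Im}m_0(\omega)/\operatorname{Im}\omega$.

Let $h$ be a function of $W$ and $X$ a constant matrix. From $\partial_Zh=[Z,h]$ and $\partial_ZG=-G[Z,W]G$,
$$\tfrac1N\operatorname{div}(hGX)=\operatorname{Tr}(hGX)-\operatorname{tr}h\operatorname{Tr}(GX)-\operatorname{tr}(hG)\operatorname{Tr}(WGX)+\operatorname{tr}(WhG)\operatorname{Tr}(GX).$$
For $h=W$, the relation $WG=1-(H_0-z)G$ turns the right side into
$$(1-\sigma y_1)\big[\operatorname{Tr}X-\operatorname{Tr}((H_0-\omega)GX)\big].$$
Define
$$Z^0=-\frac{WG(H_0-\omega)^{-1}}{N^2(1-\sigma y_1)},\qquad Z^j=\frac{h_jG}{N^2}\quad(j=1,2),\qquad Z^3=-\frac{\nu\,WG|\phi_a\rangle\langle\phi_a|}{N(1-\sigma y_1)(\epsilon_a-\omega)} .$$
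If $y$ is held fixed during the differentiation, these identities give $\operatorname{div}Z^j=\Phi_j$ for $j=0,\dots,3$.

*Derivative bounds.* Let $\chi(y)$ be a smooth cutoff, equal to $1$ on $\mathcal G_{2\Lambda}$ and supported in $\mathcal G_{3\Lambda}$. The fields $\chi Z^j$, and their partial derivatives in $y$ and $\bar y$, are of two types:

- Type I: $Z=N^{-2}hGX$, with $\|h\|\|X\|\le C(1+\sigma/\nu)$.
- Type II: $Z=\kappa N^{-1}|u\rangle\langle\phi_a|$, with $u=WG\phi_a$ and $|\kappa|\le C\nu/|\epsilon_a-\omega|$.

We claim that for both types, on $\mathcal G_{3\Lambda}$,
$$|\partial_Zy_k|+|\partial_Z\bar y_k|\le C/(N\eta),\qquad k=0,\dots,3.\tag{15}$$
The derivatives are
$$\partial_Zy_k=\operatorname{tr}([Z,\hat W^k]G)-\operatorname{tr}(\hat W^kG[Z,W]G)\quad(k\le2),\qquad\partial_Zy_3=-\nu(G[Z,W]G)_{aa}.$$
For $\bar y_k$, replace each explicit $G$ by $G^\dagger$. On $\mathcal G_{3\Lambda}$, both $G$ and $G^\dagger$ satisfy
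$$\|G\|\le1/\eta,\qquad\|G\|_2^2\le CN/\eta,\qquad\|G\phi_a\|^2\le C/(\nu\eta).$$

For type I, $\|h\|\|X\|\le C/\eta$ and $\sigma\|h\|\|X\|\le C$. Hence
$$\|Z\|_2\le\frac{C\|G\|_2}{N^2\eta},\qquad\|[Z,W]\|_2\le\frac{C\|G\|_2}{N^2},\qquad\|[Z,W]\|\le\frac C{N^2\eta},$$
and all the derivatives are $O((N\eta)^{-2})$.

For type II, we have $\|u\|\le C/\sqrt\eta$, $|\kappa|\le C$ and $|\kappa||\epsilon_a-z|\le C\nu$. The identity $GW\phi_a=\phi_a-(\epsilon_a-z)G\phi_a$ then gives, for $G$ and likewise for $G^\dagger$,
$$|\kappa|\,\|GW\phi_a\|\le C/\sqrt\eta,\qquad|\kappa|\,|(WG)_{aa}|\le C .$$
Insert $[Z,W]=\kappa N^{-1}(|u\rangle\langle W\phi_a|-|Wu\rangle\langle\phi_a|)$. For $k\le2$ the derivatives are at most $CN^{-2}\|G\|\|u\|\eta^{-1/2}\le C(N\eta)^{-2}$. For $k=3$ they are at most
$$\frac{C\nu}N\|G\phi_a\|\|u\|\Big(1+\frac\sigma\nu\Big)\le\frac C{N\eta}.$$
This proves (15).

By the chain rule and (15), Lemma 1(c) applies to $\Phi=\chi\Phi_j$ and $Z=\chi Z^j$, with $\theta^2=C/(N\eta)$. Thus
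$$\|\chi\Phi_j\|_{L^p}\le C_p(N\eta)^{-1/2}.\tag{16}$$

*Descent in $\eta$.* Suppose $y\in\mathcal G_{2\Lambda}$ and all $|\Phi_j|\le\theta_0$, for a small constant $\theta_0$. Since $\operatorname{tr}\hat W=0$ and $\operatorname{tr}\hat W^2=1$,
$$|y_0-m_0(\omega)|\le\theta_0,\qquad|y_1|+|y_2-y_0|\le2\theta_0+C\sigma .$$
It follows that $\operatorname{Im}y_2\ge3/\Lambda$, then $\operatorname{Im}\omega\ge2\nu/\Lambda$, and then $|y_3|\le\Lambda/2+\theta_0$. Hence $y\in\mathcal G_\Lambda$.

Moreover $|dy_k/d\eta|\le C(|y_0|+|y_3|)/\eta$. So there is a fixed $q\in(1,2]$ such that $y(q\eta)\in\mathcal G_\Lambda$ implies $y(\eta)\in\mathcal G_{2\Lambda}$. Applying (16) and Markov's inequality at the heights $q^n\eta<\frac12$ gives, for every $p$,
$$\mathbb P(y(\eta)\notin\mathcal G_\Lambda)\le\sum_{n\ge0}C_p(Nq^n\eta)^{-p}\le C_p'(N\eta)^{-p}.\tag{17}$$

A Stieltjes transform $f$ satisfies $|f(E+i\eta)|\le x|f(E+ix\eta)|$ for $x\ge1$. Using (17) at height $x\eta$, or the trivial bounds if $x\eta>1$, we get
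$$\mathbb P(|y_0|+|y_3|>2\Lambda x)\le C_px^{-p}.$$
This proves (i).

Under the hypotheses of (ii), (16) and (17) give $\Phi_j\to0$ in probability, and (R) gives $m_0(\omega)-\mathfrak m(E)\to0$. Hence $y_0$ and $y_2$ approach $\mathfrak m(E)$, and $\omega=z+\gamma\mathfrak m(E)+o(\gamma)$. Both limits follow in probability, and in $L^p$ by (i). ∎

### 3. Stability under the exchange of levels

**Lemma S1.** *For $V,v$ as in Methods C and $t=o(N)$,*
$$\limsup_N\mathbb E\|\tilde U_tv-V^\dagger U_tVv\|^2\le C\beta^{1/5}.$$

*Proof.* The argument is a finite time version of the trace class estimate of scattering theory [16]. Put $H'=VH_0V^\dagger+W$ and $w=Vv$. Then $\tilde U_t=V^\dagger e^{-iH't}V$ and $\|H'-H\|_1\le8\beta\gamma$. We must compare $e^{-iH't}w$ with $U_tw$.

Cut the real line into cells $S$ of length $\eta$, where $1/N\ll\eta\le\min(\gamma,1/|t|)$. Fix $R\ge1$. Call a cell *light* if $\mu_w(S)\le R^2\eta/\gamma$, and let $w_1$ be the spectral projection of $w$ on the light cells.

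Since $|(\Pi_S)_{cc'}|^2\le\mu_c(S)\mu_{c'}(S)$, phase averaging gives
$$\mathbb E\mu_w=\sum_c|w_c|^2\,\mathbb E\mu_c,\qquad\mathbb E\mu_w(S)^2\le2\max_c\mathbb E\mu_c(S)^2 .$$
Use (4) for the $O(R\gamma/\eta)$ cells within $R\gamma$ of the window containing $w$, and (5) for the others:
$$\mathbb E\|w-w_1\|^2\le\frac CR+o(1)+\frac\gamma{R^2\eta}\cdot\frac{CR\gamma}\eta\cdot\frac{\eta^2}{\gamma^2}\le\frac CR+o(1).$$
Define $w_1'$ in the same way from $H'$. It obeys the same bound, because the spectral measure of $w$ for $H'$ has the law of $\mu_v$.

Following [17], bound the indicator of $|\tau|\le1/\eta$ by a multiple of $\sin^2(\eta\tau/2)/(\eta\tau)^2$. The Fourier transform of this function is $O(1/\eta)$ and is supported in $[-\eta,\eta]$, so only neighbouring cells interact. For every unit vector $u$, even one depending on $W$,
$$\int_{|\tau|\le1/\eta}|\langle u|U_\tau w_1\rangle|^2d\tau\le\frac C\eta\sum_{S\text{ light}}\mu_u(S)\mu_w(S)\le\frac{CR^2}\gamma .$$
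The same holds for $H'$ and $w_1'$.

Now differentiate $\langle e^{-iH'\tau}w_1'|U_\tau w_1\rangle$ in $\tau$, and expand $H'-H$ in its eigenvectors. By Cauchy–Schwarz, this overlap changes by at most $CR^2\|H'-H\|_1/\gamma$ between $0$ and $t$. Therefore
$$\mathbb E\|e^{-iH't}w-U_tw\|^2\le C(R^{-1/2}+R^2\beta)+o(1).$$
Take $R=\beta^{-2/5}$. ∎

### 4. Matrix elements between neighbouring eigenstates

**Lemma S2.** *Fix $R$ and let $\eta'=o(\gamma)$. Then*
$$\mathbb E\sum|\langle\psi_i|O'|\psi_{i'}\rangle|^2=o(g),$$
*where the sum is over the pairs of eigenvalues within $R\gamma$ of $\epsilon_b$ such that $|\lambda_i-\lambda_{i'}|\le\eta'$.*

*Proof.* By (10), $\Pi_RO'\Pi_R$ changes by $o(1)$ in operator norm when $O'$ is replaced by $O$. The same is true when $O$ is then replaced by its part commuting with $H_s$, since the remainder shifts the bare energy by fixed nonzero amounts. As $\mathbb E\operatorname{Tr}\Pi_R\le CRg$, it suffices to prove the estimate for an observable $O$ that commutes with $H_0$.

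Let $\bar O$ be the average of $U_u^\dagger OU_u$ over $0\le u\le\tau/\gamma$, with $\tau$ fixed. For large $N$, this averaging reduces each matrix element in the sum by a factor of at most $2$. The sum is thus at most
$$8\operatorname{Tr}(\bar O^2f_R)=8\operatorname{avg}_{u_1,u_2}\operatorname{Tr}(O\,U_u^\dagger OU_uf_R),\qquad u=u_2-u_1 .$$
Inserting $P_{R'}$ to the right of $f_R$ costs at most
$$C(\operatorname{Tr}f_R)^{1/2}\big(\operatorname{Tr}[(1-P_{R'})f_R]\big)^{1/2}.$$
By (6), the mean of this error is negligible compared with $g$ as $R'\to\infty$.

Next use the representation
$$f_R=\frac{R\gamma}2\int e^{-R\gamma|u'|+i\epsilon_bu'}U_{u'}\,du' .$$
We are left with an average over $u$ and $u'$ of $O(R'g)$ terms $\langle U_uO\phi_c|O|U_{u+u'}\phi_c\rangle$. Each $O\phi_c$ is a combination of at most $d$ bare eigenvectors of energy $\epsilon_c$, and the times are of order $1/\gamma=o(N)$. By Proposition 3, each term has mean modulus at most $Ce^{-c\gamma|u|}+o(1)$.

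By dominated convergence, the total is at most $CR'g(1/\tau+o(1))$. Let $N$, then $\tau$, then $R'$ tend to infinity. ∎

### 5. Divergence of the logarithmic field

**Lemma S3.** *With the notation of Methods D,*
$$\mathbb E\big[\mu_b(I_j)|\operatorname{div}Z_j|^2\big]\le C\gamma\eta N^2\Big(\frac1\ell+\frac{C_\ell}L+o(1)\Big).$$

*Proof.* Put $\xi=1+\gamma\operatorname{Im}G_{bb}(E_j+i\eta)$. Then $\mu_b(I_j)\le2\eta\xi^2/\gamma$, and $\xi$ has bounded moments by Lemma 2(i). Also
$$\|\nabla\xi\|^2\le C\gamma^3\|G\phi_b\|^4\le C\gamma\xi^2/\eta^2 .$$
Write $\xi\operatorname{div}Z_j=\operatorname{div}(\xi Z_j)-\partial_{Z_j}\xi$ and apply Lemma 1(b):
$$\mathbb E[\xi^2|\operatorname{div}Z_j|^2]\le C\,\mathbb E\Big[\xi^2\Big(\|\nabla Z_j\|^2+\big(N+\gamma/\eta^2\big)\|Z_j\|_2^2\Big)\Big].\tag{18}$$
Here $\|Z_j\|_2^2\le C\gamma\mathcal N(I_j')$.

Let $x_i=(\lambda_i-E_j)/\eta$, and let $\varphi[x,x']$ denote the divided difference of $\varphi$. In the eigenbasis of $H$,
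$$(\partial_\alpha\varphi_j)_{ii'}=\eta^{-1}\varphi[x_i,x_{i'}]\,[X_\alpha,W]_{ii'},\qquad\sum_\alpha|[X_\alpha,W]_{ii'}|^2\le4\|W\|^2 .$$
Hence
$$\|\nabla Z_j\|^2\le\frac{C\gamma^2}{\eta^2}\sum_{i,i'}\varphi[x_i,x_{i'}]^2+CN\gamma\,\mathcal N(I'_j).$$

Divide the line into the shells $S_0=\{|x|\le1\}$ and $S_p=\{2^{p-1}<|x|\le2^p\}$, $p\ge1$. Let $x\in S_p$ and $x'\in S_q$ with $p\le q$. Only the terms $\vartheta(2^{-r}\cdot)$ with $p\le r\le q$ contribute to $\varphi[x,x']$. Each has a divided difference $O(2^{-q})$: use its Lipschitz constant if $q\le p+1$, and $|x-x'|\ge2^{q-2}$ otherwise. Thus
$$|\varphi[x,x']|\le C(q-p+1)2^{-q}/\ell,$$
and $\varphi[x,x']=0$ if $p>\ell$.

By (4), the number of $x_i$ in $S_p$ has $L^4$ norm at most $CN\eta2^p$. Consequently
$$\Big\|\eta^{-2}\sum_{i,i'}\varphi[x_i,x_{i'}]^2\Big\|_{L^2}\le\frac{CN^2}{\ell^2}\sum_{p=0}^\ell\sum_{q\ge p}(q-p+1)^2\,2^{p-q}\le\frac{CN^2}\ell .$$
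Likewise $\|\mathcal N(I_j')\|_{L^2}\le C_\ell L$. By Cauchy–Schwarz, the right side of (18) is at most
$$C\gamma^2N^2\Big(\frac1\ell+\frac{C_\ell}L+\frac{C_\ell L}g\Big).$$
Since $g\to\infty$, the lemma follows. ∎
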